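\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SaS}{S\alpha S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Infinitely Divisible Random Fields, Recurrence and Local Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
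We study whether the Chung--Fuchs recurrence criterion remains valid when the
steps of a random walk are not independent but form a stationary Gaussian,
symmetric stable, or more general symmetric infinitely divisible sequence. Under
a weak lower scaling condition, which is automatic in the first two cases, we
prove that it does unless a linear functional of the walk is asymptotically
linear in time along some sequence of scales. The result holds for vector-valued
random fields with arbitrarily dependent coordinates and assumes neither mixing
nor local nondeterminism. Its small scale counterpart says that Berman's
condition is necessary for the existence of a local time. For every
$0<\alpha\le2$, we also construct a planar walk with mixing symmetric
$\alpha$-stable steps for which the criterion is false.
\end{abstract}

\section{Introduction}

In this paper, we give necessary and sufficient conditions for recurrence, and
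for the existence of local times, of symmetric infinitely divisible random
fields with stationary increments. Let $G$ be $\Z^N$ or $\R^N$. An $\R^d$-valued
field $\bX:=\{X_t\}_{t\in G}$ with $X_0=0$ has \emph{stationary increments} if
the law of $\{X_{s+t}-X_s\}_{t\in G}$ is the same for all $s\in G$. It is
\emph{symmetric infinitely divisible} if all its finite-dimensional
distributions are. The main examples are the symmetric $\alpha$-stable ($\SaS$)
fields with $0<\alpha\le2$, the case $\alpha=2$ being that of centered Gaussian
fields; \cite{samorodnitsky:taqqu:1994} and \cite{sato:1999} are our general
references. When $G=\Z$, the field is a random walk with stationary steps.

By the theorem of \cite{chung:fuchs:1951}, a walk with independent and
identically distributed (iid) steps is recurrent if and only if
\begin{equation}\label{CF}
\sum_{t}\PP(|X_t|\le1)=\infty .
\end{equation}
For dependent steps, \eqref{CF} is still necessary by the Borel--Cantelli lemma,
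but the renewal argument that makes it sufficient is lost. How much the laws of
the partial sums say about recurrence is the question surveyed by
\cite{schmidt:2006}. The general results are sufficient conditions. An ergodic
real walk with integrable centered steps is recurrent \citep{atkinson:1976}, and
so is an ergodic walk in $\R^d$ for which
$\liminf_n\PP(|X_n|\le\epsilon n^{1/d})\ge c\,\epsilon^d$ for some $c>0$ and all
small $\epsilon$ \citep{schmidt:1998,conze:1999}. These conditions miss, for
instance, walks of size $(n\log n)^{1/d}$. Gaussian processes with iid
coordinates and a regular variance function were studied by \cite{kono:1975}.

The same difficulty occurs at small scales. The sufficient condition of
\cite{berman:1969} for the existence of a local time has a necessary and
sufficient counterpart for L\'evy processes \citep{hawkes:1986}. Without the
Markov property, the occupation measure is usually analyzed under the assumption
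of \emph{local nondeterminism}; see \cite{berman:1973}, \cite{pitt:1978},
\cite{geman:horowitz:1980} and \cite{nolan:1989}. This is a lower bound on
arbitrary linear combinations of several increments, and it has to be verified
model by model.

In the present work, we show that only one thing can go wrong in either problem:
two consecutive increments of a linear functional of the field may be almost
equal. We call a field \emph{rough} if this does not happen. For rough fields
that satisfy a weak scaling condition, \eqref{CF} characterizes recurrence
(Theorem~\ref{thm:rough}) and Berman's condition characterizes the existence of
a local time (Theorem~\ref{thm:local}). The coordinates may depend on one
another in any way, and the size of $X_t$ need not be a regular or even a
monotone function of $t$. In particular, the Chung--Fuchs criterion holds for
\emph{every} walk with strongly mixing Gaussian or $\SaS$ steps, whatever the
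mixing rate. It fails for some Gaussian and $\SaS$ steps that are mixing in the
sense of ergodic theory (Theorem~\ref{thm:counter}). We do not obtain a
criterion that covers all non-rough fields, and for non-ergodic increments we
obtain recurrence only with positive probability.

Here is the plan of the paper. Section~\ref{sec:prelim} introduces our
assumptions and collects some basic estimates. Recurrence of rough fields is the
subject of Section~\ref{sec:rough}. In Section~\ref{sec:monotone}, roughness is
dispensed with for a class of fields with monotone scale. Local times are
treated in Section~\ref{sec:local}, and Section~\ref{sec:counter} contains the
counterexample.

The following notation is used throughout. We write $|x|$ for the Euclidean
norm, $|t|_\infty$ for the maximum norm and $\theta\cdot x$ for the inner
product. The symbols $dt$ and $m$ refer to counting measure if $G=\Z^N$ and to
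Lebesgue measure if $G=\R^N$. We put $B_a:=\{t\in G:|t|_\infty\le a\}$. The
letters $c$ and $C$ denote positive finite constants that may change from line
to line, and $a\asymp b$ means $ca\le b\le Ca$. Fields indexed by $\R^N$ are
assumed to be measurable.

\section{Preliminaries}\label{sec:prelim}

This section deals with (a) a quasi-norm attached to the field, (b) the notion
of roughness, (c) small ball probabilities and (d) the dichotomy between
recurrence and transience. From now on, $\bX$ is a symmetric infinitely
divisible field with stationary increments and $X_0=0$.

\subsection{The quasi-norm of an infinitely divisible field}

Let $\cL$ be the real linear span of the variables $\theta\cdot X_t$, where
almost surely equal variables are identified. For $\xi\in\cL$ we write
$\E e^{i\xi}=e^{-\psi(\xi)}$. For any $\xi,\eta\in\cL$, the L\'evy--Khintchine
formula expresses $\psi(a\xi+b\eta)$ as a nonnegative quadratic form in $(a,b)$
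plus $\int(1-\cos(ax+by))\,\nu(dx,dy)$. Hence $\psi\ge0$ and
\begin{equation}\label{psi}
\sqrt{\psi(\xi+\eta)}\le\sqrt{\psi(\xi)}+\sqrt{\psi(\eta)},\qquad
\psi(\xi+\eta)+\psi(\xi-\eta)\le2\psi(\xi)+2\psi(\eta).
\end{equation}
We shall assume the \emph{weak lower scaling condition}: there are
$\gamma\in(0,2]$ and $c_0\in(0,1]$ such that
\begin{equation}\label{scaling}
\psi(\lambda\xi)\ge c_0\lambda^\gamma\psi(\xi)
\qquad\mbox{for all }\lambda\ge1,\ \xi\in\cL .
\end{equation}
Conditions of this type are standard for L\'evy processes; see
\cite{bogdan:2014}. Every $\SaS$ field satisfies \eqref{scaling} with
$\gamma=\alpha$ and $c_0=1$. It also holds for fields of the form
$X_t=\int f_t\,dM$, where $M$ is a homogeneous symmetric L\'evy noise whose
exponent has weak lower scaling (e.g., a normal inverse Gaussian or relativistic
stable noise), and it is preserved under finite independent sums.

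Under \eqref{scaling}, put $q:=\gamma/2$ and
\[
\psi^*(\xi):=\sup_{0<\lambda\le1}\lambda^{-\gamma}\psi(\lambda\xi),\qquad
\|\xi\|:=\inf\{r>0:\psi^*(\xi/r)\le1\}.
\]
In the stable case, $\psi(\xi)=\|\xi\|^\alpha$, so $\|\xi\|$ is the usual scale
parameter.

\begin{lemma}\label{lem:norm}
For all $\xi,\eta\in\cL$ and $a\in\R$, we have $\|a\xi\|=|a|\,\|\xi\|<\infty$
and $\|\xi+\eta\|^q\le\|\xi\|^q+\|\eta\|^q$. Moreover,
\begin{equation}\label{psi:norm}
\psi(\xi)\le\|\xi\|^\gamma\ \mbox{ if }\|\xi\|\le1,\qquad
\psi(\xi)\ge c_0\|\xi\|^\gamma\ \mbox{ if }\|\xi\|>1 .
\end{equation}
In particular, $\|\xi_k\|\to0$ if and only if $\xi_k\to0$ in probability.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By definition and \eqref{scaling}, $\psi\le\psi^*\le\psi/c_0$ and
$\psi^*(\lambda\xi)\le\lambda^\gamma\psi^*(\xi)$ for $0<\lambda\le1$. This gives
finiteness and \eqref{psi:norm} (for $\|\xi\|=1$, use the continuity of
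$\lambda\mapsto\psi(\lambda\xi)$). Homogeneity is clear. Let $a>\|\xi\|$,
$b>\|\eta\|$ and $r^q=a^q+b^q$. Since $\sqrt{\psi^*}$ is subadditive by
\eqref{psi}, we get $\sqrt{\psi^*((\xi+\eta)/r)}\le(a/r)^q+(b/r)^q=1$, so that
$\|\xi+\eta\|\le r$. The last statement follows by applying \eqref{psi:norm} to
$u\xi_k$, $u\in\R$.
\end{proof}

By stationarity of the increments,
$U_s(\theta\cdot X_t):=\theta\cdot(X_{s+t}-X_s)$ extends to a linear map of
$\cL$ that preserves distributions. The $U_s$, $s\in G$, form a commutative
group of isometries. If $b_t:=\theta\cdot X_t$, then
\begin{equation}\label{cocycle}
b_t-b_s=U_sb_{t-s},\qquad (U_t-I)b_s=(U_s-I)b_t,\qquad
(U_t-I)b_t=b_{2t}-2b_t .
\end{equation}

\subsection{Rough fields}

Consider, for sequences $\theta_k\in\R^d$ and $t_k\in G$, the implication
\begin{equation}\label{rough}
\theta_k\cdot(X_{2t_k}-2X_{t_k})\to0\ \mbox{ in probability}
\quad\Longrightarrow\quad
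\theta_k\cdot X_{t_k}\to0\ \mbox{ in probability.}
\end{equation}
A field on $\Z^N$ is called \emph{rough at infinity} if \eqref{rough} holds
whenever $\theta_k\to0$. A field on $\R^N$ is called \emph{rough at zero} if
\eqref{rough} holds whenever $t_k\to0$. Thus roughness only rules out scaling
limits of $(X_t,X_{2t})$ of the form $(Z,2Z)$ with $Z\not\equiv0$.

Assume \eqref{scaling}. If $\bX$ is rough at infinity, then there is $K\ge1$
with
\begin{equation}\label{rough:inf}
\|\theta\cdot X_t\|\le K\big(\|\theta\cdot(X_{2t}-2X_t)\|+|\theta|\big),
\qquad\theta\in\R^d,\ t\in\Z^N .
\end{equation}
If $\bX$ is rough at zero, then there are $K\ge1$ and $\delta\in(0,1/2]$ with
\begin{equation}\label{rough:zero}
\|\theta\cdot X_t\|\le K\|\theta\cdot(X_{2t}-2X_t)\|,
\qquad\theta\in\R^d,\ t\in B_{2\delta}.
\end{equation}
Indeed, suppose that $(\theta_k,t_k)$ violates the inequality with $K=k$ (and
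$\delta=1/k$). Rescale $\theta_k$ so that $\|\theta_k\cdot X_{t_k}\|=1$. By
Lemma~\ref{lem:norm}, the resulting sequence violates \eqref{rough}.

Because $\psi$ is nonnegative and additive over independent summands, a sum of
finitely many independent symmetric infinitely divisible sequences tends to zero
in probability only if each summand does. So independent sums of rough fields,
and fields with independent rough coordinates, are rough.

\subsection{Small ball probabilities}

Assume \eqref{scaling}. For $r>0$ and $t_1,\ldots,t_k\in G$, define
\[
v_r(t_1,\ldots,t_k):=\Leb\Big\{(\theta_1,\ldots,\theta_k)\in(\R^d)^k:\
\max_j|\theta_j|\le\frac1r,\
\Big\|\sum_{j=1}^k\theta_j\cdot X_{t_j}\Big\|\le1\Big\}.
\]
Multiplying both bounds in this definition by $\lambda$ multiplies the volume by
$\lambda^{kd}$. We refer to this fact as \emph{dilation}.

\begin{lemma}\label{lem:ball}
For all $r>0$, $x\in\R^d$ and $t,t_1,\ldots,t_k\in G$,
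\begin{align}
\PP\big(|X_{t_j}-x|\le r,\ j=1,\ldots,k\big)
 &\le Cr^{kd}v_r(t_1,\ldots,t_k),\label{ball:upper}\\
\PP(|X_t|\le r)&\ge c\,r^dv_r(t).\label{ball:lower}
\end{align}
Moreover, for all $a>0$ (an integer if $G=\Z^N$),
\begin{equation}\label{doubling}
\int_{B_{2a}}v_r(t)\,dt\le C\int_{B_a}v_r(t)\,dt .
\end{equation}
The constants depend only on $k,d,N,\gamma$ and $c_0$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We have $\1_{\{|y|\le r\}}\le e^{1/2}e^{-|y|^2/(2r^2)}
=Cr^d\int e^{i\theta\cdot y-r^2|\theta|^2/2}d\theta$. So the left side of
\eqref{ball:upper} is at most
\[
Cr^{kd}\int\exp\Big\{-\frac{r^2}2\sum_j|\theta_j|^2
 -\psi\Big(\sum_j\theta_j\cdot X_{t_j}\Big)\Big\}\,d\theta
\le Cr^{kd}\int e^{-c_0H(\theta)^\gamma/2}\,d\theta ,
\]
where $H(\theta)$ is the larger of $r\max_j|\theta_j|$ and
$\|\sum_j\theta_j\cdot X_{t_j}\|$, and we used \eqref{psi:norm}. Since
$\Leb\{H\le\lambda\}=\lambda^{kd}v_r(t_1,\ldots,t_k)$, \eqref{ball:upper}
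follows.

Next, with $h=r/\sqrt d$,
\[
\1_{\{|y|\le r\}}\ge\prod_{l=1}^d\Big(1-\frac{|y_l|}h\Big)_+
=\int e^{i\theta\cdot y}\prod_{l=1}^d\frac{1-\cos h\theta_l}{\pi h\theta_l^2}
\,d\theta .
\]
The last product is nonnegative, and is at least $cr^d$ when $|\theta|\le1/r$.
Also $\E e^{i\theta\cdot X_t}$ is positive, and is at least $e^{-1}$ when
$\|\theta\cdot X_t\|\le1$. This gives \eqref{ball:lower}.

Finally, cover $B_{2a}$ by $4^N$ cubes of side $a$. If $s,t$ lie in the same
cube and $\|\theta\cdot X_s\|,\|\theta\cdot X_t\|\le1$, then $t-s\in B_a$ and
$\|\theta\cdot X_{t-s}\|\le2^{1/q}$. Therefore
\[
m\{t\in B_{2a}:\|\theta\cdot X_t\|\le1\}
\le4^Nm\{t\in B_a:\|\theta\cdot X_t\|\le2^{1/q}\}.
\]
Integration over $|\theta|\le1/r$ and dilation yield \eqref{doubling}.
\end{proof}

By Lemma~\ref{lem:ball} and dilation, the convergence of
$\sum_t\PP(|X_t|\le r)$ does not depend on $r$.

\subsection{Recurrence and transience}

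Let $G=\Z^N$. A realization of $\bX$ is \emph{recurrent} if
$\liminf_{|t|\to\infty}|X_t|=0$, and \emph{transient} if $|X_t|\to\infty$ as
$|t|\to\infty$. Transience is invariant under the shifts
$\{x_t\}\mapsto\{x_{s+t}-x_s\}$. It thus has probability $0$ or $1$ when these
shifts act ergodically, in which case we say that $\bX$ has \emph{ergodic
increments}. The next fact is well known for $N=1$ (see \cite{schmidt:2006}). We
include a proof by mass transport, as in \cite{benjamini:1999}.

\begin{lemma}\label{lem:dichotomy}
Almost every realization of $\bX$ is either recurrent or transient.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $n_r(s):=\#\{t:|X_t-X_s|\le r\}$. Fix $r,\epsilon>0$ and $k\ge1$, and put
$A:=\{s:n_\epsilon(s)\le k\}$. A ball of radius $\epsilon/2$ contains $X_s$ for
at most $k$ indices $s\in A$. By stationarity of the increments,
\[
\E\big[\1_{\{0\in A\}}n_r(0)\big]=\sum_t\PP(0\in A,\ |X_t|\le r)
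=\sum_t\PP(-t\in A,\ |X_{-t}|\le r)\le C(r,\epsilon,d)\,k .
\]
Hence, almost surely, if $n_\epsilon(0)$ is finite for some $\epsilon$, then
$n_r(0)$ is finite for all $r$.
\end{proof}

\section{The rough case}\label{sec:rough}

Our main result extends the Chung--Fuchs criterion to all rough fields with weak
lower scaling.

\begin{theorem}\label{thm:rough}
Let $\{X_t\}_{t\in\Z^N}$ be an $\R^d$-valued symmetric infinitely divisible
field with stationary increments that satisfies \eqref{scaling} and is rough at
infinity.
\begin{itemize}
\item[(a)] If $\sum_t\PP(|X_t|\le1)<\infty$, then $\bX$ is almost surely
transient.
\item[(b)] If $\sum_t\PP(|X_t|\le1)=\infty$, then $\bX$ is recurrent with
positive probability, and almost surely if its increments are ergodic.
\end{itemize}
\end{theorem}

Lemma~\ref{lem:ball} makes the criterion explicit, since
$\PP(|X_t|\le1)\asymp v_1(t)$. For a Gaussian field it reads
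$\sum_t\det(I+\mathrm{Cov}X_t)^{-1/2}=\infty$. We postpone the proof of the
theorem to Section~\ref{sec:proof} and first draw some consequences.

For a walk with steps $\Delta_n:=X_n-X_{n-1}$, let $\alpha_{\rm mix}(g)$ be the
supremum of $|\PP(A\cap A')-\PP(A)\PP(A')|$ over $A\in\sigma(\Delta_n:n\le0)$
and $A'\in\sigma(\Delta_n:n\ge g)$. It never exceeds $1/4$, and the steps are
called strongly mixing if it tends to zero; see \cite{bradley:2005}.

\begin{cor}\label{cor:mixing}
Let $N=1$ and assume \eqref{scaling}. If $\alpha_{\rm mix}(g)<1/4$ for some $g$,
then $\bX$ is rough at infinity. In particular, a walk in $\R^d$ with strongly
mixing stationary $\SaS$ steps, $0<\alpha\le2$, is almost surely recurrent if
\eqref{CF} holds and almost surely transient otherwise.
\end{cor}

\begin{proof}[\textbf{Proof}]
Suppose that \eqref{rough} fails with $\theta_k\to0$. Passing to a subsequence
and rescaling, we may assume that $\xi_k:=\theta_k\cdot X_{t_k}$ has
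$\|\xi_k\|=1$. Then $|t_k|\to\infty$. We may take $t_k>0$, because
$X_{-t}=-U_{-t}X_t$ and $X_{-2t}-2X_{-t}=U_{-2t}(X_{2t}-2X_t)$. By
\eqref{psi:norm} the $\xi_k$ are tight, and every limit law is symmetric with an
integrable characteristic function, hence continuous.

Put $\xi_k':=\theta_k\cdot(X_{2t_k}-X_{t_k+g})$. Since $\theta_k\to0$, we have
$\xi_k'-\xi_k\to0$ in probability. Therefore
$\PP(\xi_k>0,\xi_k'>0)-\PP(\xi_k>0)\PP(\xi_k'>0)\to1/4$, so that
$\alpha_{\rm mix}(g)=1/4$. The second statement follows from
Theorem~\ref{thm:rough}, since strong mixing implies ergodicity.
\end{proof}

The freedom in the choice of $N$ gives a criterion for intersections. For Markov
chains, the corresponding result is due to \cite{lyons:2003}.

\begin{cor}
Let $\{X_s\}_{s\in\Z}$ and $\{X_t'\}_{t\in\Z}$ be independent walks in $\R^d$
with ergodic increments, each satisfying the assumptions of
Theorem~\ref{thm:rough}. Then $\liminf_{|s|+|t|\to\infty}|X_s-X_t'|$ is almost
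surely $0$ if $\sum_{s,t}\PP(|X_s-X_t'|\le1)=\infty$, and almost surely $\infty$
otherwise.
\end{cor}

\begin{proof}[\textbf{Proof}]
The field $\{X_s-X_t'\}_{(s,t)\in\Z^2}$ is an independent sum of rough fields
satisfying \eqref{scaling}. Its increments are a factor of the product of two
ergodic $\Z$-actions, which is an ergodic $\Z^2$-action. So
Theorem~\ref{thm:rough} applies.
\end{proof}

\begin{example}
Let $d\ge2$, and let the coordinates of $\{X_n\}_{n\in\Z}$ be iid $\SaS$ walks
whose scale $\sigma(n)$ at time $n$ is asymptotic to $n^{1/d}(\log n)^\beta$.
Nothing else is assumed about the dependence between the steps. The second
difference of a coordinate has scale at least
$|\sigma(2n)^q-2^q\sigma(n)^q|^{1/q}\ge c\,\sigma(n)$ for large $n$, so the walk
is rough. It is therefore recurrent with positive probability if and only if
$\beta\le1/d$. The condition of \cite{schmidt:1998} and \cite{conze:1999}
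recalled in the introduction holds only for $\beta\le0$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:rough}}\label{sec:proof}

We begin with an outline. Part (b) will follow from a bound on the moments of
the number of visits to a ball. Given visits at times $t_1,\ldots,t_{k-1}$, a
further visit at time $t$ is likely when $\theta\cdot X_t$ is close, for many
$\theta$, to the space $F$ spanned by the coordinates of
$X_{t_1},\ldots,X_{t_{k-1}}$. Local nondeterminism would say that such $t$ lie
near $0$ or near one of the $t_j$. We do not try to locate these times, and only
show that they form a bounded number of clusters.

The reason is that a large subset of a finite-dimensional space has two almost
parallel chords, one much longer than the other. This is a pigeonhole argument
in the spirit of the classical results on large angles in finite point sets; see
\cite{erdos:furedi:1983}. By \eqref{cocycle}, the shift along the short chord
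hardly moves the long one, relative to its length. It then hardly moves the
short chord either, which contradicts roughness. The following lemma makes this
precise and is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $K\ge1$ and $l\ge0$ there is $M=M(K,l,q)\ge1$ with the following
property. Let $\theta\in\R^d$, $b_t:=\theta\cdot X_t$ and $B\subseteq G$, and
suppose that
\begin{equation}\label{key:hyp}
\|b_t\|\le K\big(\|b_{2t}-2b_t\|+1\big),\qquad t\in B-B .
\end{equation}
Then for every subspace $F\subseteq\cL$ of dimension at most $l$, the set
$T:=\{t\in B:\dist(b_t,F)\le1\}$ is covered by at most $M$ sets of the form
$\{t\in B:\|b_{t-s}\|\le M\}$ with $s\in B$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Put $D:=20^{1/q}\,2K$ and $P:=\lceil(1+2D^{3q})^{l/q}\rceil$. We use the
following packing bound: a family of points of $F$ with mutual distances at
least $\rho$, lying in a ball of radius $D^3\rho$, has at most $P$ members. This
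follows by comparing volumes in $F$, since the open balls of radius
$2^{-1/q}\rho$ around these points are disjoint and lie in a ball of radius
$(D^{3q}+1/2)^{1/q}\rho$.

Let $S\subseteq T$ be a finite set with $\|b_s-b_{s'}\|>D$ for all distinct
$s,s'\in S$. We shall show that $\#S\le P^P$. Taking a maximal such set then
proves the lemma with $M=\max(D,P^P)$. For $s\in S$ choose $y_s\in F$ with
$\|y_s-b_s\|\le1$. A \emph{chord} is a vector $v=b_s-b_{s'}$ with distinct
$s,s'\in S$. For such a chord we put
\[
\hat v:=v/\|v\|,\qquad \tilde v:=(y_s-y_{s'})/\|v\|\in F,
\qquad\mbox{so that}\qquad\|\tilde v-\hat v\|^q\le2D^{-q}.
\]
A sequence of chords $v_0,\ldots,v_j$ is \emph{lacunary} if
$\|v_i\|\ge D\|v_{i+1}\|$ for all $i<j$.

\emph{Step 1: a lacunary sequence has at most $P$ terms.} Let $v$ and $w$ be
chords with $\|w\|\ge D\|v\|$. By \eqref{cocycle}, $v$ is a shift of $b_t$ and
$w$ is a shift of $b_u$ for some $t,u\in B-B$. As the shifts are commuting
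isometries,
\[
\|(U_t-I)w\|^q=\|(U_t-I)b_u\|^q=\|(U_u-I)b_t\|^q\le2\|v\|^q .
\]
On the other hand, \eqref{key:hyp} and $\|v\|>D\ge2K$ give
\[
\|(U_t-I)v\|=\|b_{2t}-2b_t\|\ge\|v\|/K-1\ge\|v\|/(2K).
\]
Consequently,
\[
20D^{-q}=(2K)^{-q}\le\|(U_t-I)\hat v\|^q
\le2\|\hat v-\hat w\|^q+2D^{-q}.
\]
Thus $\|\hat v-\hat w\|^q\ge9D^{-q}$ and $\|\tilde v-\tilde w\|^q\ge5D^{-q}$.
For a lacunary sequence, the points $\tilde v_i\in F$ therefore have mutual
distances at least $1/D$. They also satisfy $\|\tilde v_i\|\le2^{1/q}\le D$, and
the packing bound applies.

\emph{Step 2: if $S'\subseteq S$ has more than $P^j$ points, then it has a
lacunary sequence of $j+1$ chords.} This is clear for $j=0$, and we proceed by
induction. Let $j\ge1$, let $v_0$ be a longest chord of $S'$, and put
$\rho:=\max(D,\|v_0\|/D^2)$. Let $S''$ be a maximal subset of $S'$ all of whose
chords are longer than $\rho$. For distinct $s,s'\in S''$,
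\[
\rho^q/2\le\rho^q-2\le\|y_s-y_{s'}\|^q\le\|v_0\|^q+2\le2D^{2q}\rho^q .
\]
Since $4^{1/q}\le D$, the packing bound gives $\#S''\le P$. By maximality, there
is $s\in S''$ such that $S^*:=\{t\in S':\|b_t-b_s\|\le\rho\}$ has more than
$P^{j-1}$ points. In particular $S^*\ne\{s\}$, which forces $\rho>D$, that is,
$\rho=\|v_0\|/D^2$. Every chord of $S^*$ then has length at most
$2^{1/q}\rho\le\|v_0\|/D$. Placing $v_0$ in front of a lacunary sequence of $j$
chords of $S^*$ completes the induction.

The two steps together show that $\#S\le P^P$.
\end{proof}

We can now bound all moments of an occupation time. The statement allows any
radius and either choice of $G$, so that it can be used again in
Section~\ref{sec:local}.

\begin{propn}\label{prop:moments}
Assume \eqref{scaling}. Let $B\subseteq G$ be a cube and $r>0$, and suppose that
\begin{equation}\label{prop:hyp}
\|\theta\cdot X_t\|\le K\big(\|\theta\cdot(X_{2t}-2X_t)\|+r|\theta|\big),
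\qquad\theta\in\R^d,\ t\in B-B .
\end{equation}
Then for all $k\ge1$ and $x\in\R^d$,
\[
\E\Big(\int_B\1_{\{|X_t-x|\le r\}}\,dt\Big)^k
\le C\Big(r^d\int_{B-B}v_r(t)\,dt\Big)^k,
\]
where $C$ depends only on $k,K,d,N,\gamma$ and $c_0$.
\end{propn}

\begin{proof}[\textbf{Proof}]
By \eqref{ball:upper} and induction on $k$, it suffices to prove that
\begin{equation}\label{step}
\int_Bv_r(t_1,\ldots,t_{k-1},t)\,dt
\le C\,v_r(t_1,\ldots,t_{k-1})\int_{B-B}v_r(t)\,dt ,
\end{equation}
where the first volume on the right is $1$ if $k=1$. Let $F$ be spanned by the
coordinates of $X_{t_1},\ldots,X_{t_{k-1}}$, and put $l=(k-1)d$. For fixed $t$
and $\theta$, consider the section
\[
\Big\{(\theta_1,\ldots,\theta_{k-1}):\ \max_{j<k}|\theta_j|\le\frac1r,\
\Big\|\sum_{j<k}\theta_j\cdot X_{t_j}+\theta\cdot X_t\Big\|\le1\Big\}.
\]
It is empty unless $\dist(\theta\cdot X_t,F)\le1$. The difference
$(\eta_j)_{j<k}$ of any two of its points satisfies $\max_j|\eta_j|\le2/r$ and
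$\|\sum_j\eta_j\cdot X_{t_j}\|\le2^{1/q}$. By dilation, its volume is at most
$2^{l/q}v_r(t_1,\ldots,t_{k-1})$. So the left side of \eqref{step} is at most
\[
2^{l/q}v_r(t_1,\ldots,t_{k-1})
\int_{|\theta|\le1/r}m\{t\in B:\dist(\theta\cdot X_t,F)\le1\}\,d\theta .
\]
When $|\theta|\le1/r$, \eqref{prop:hyp} implies \eqref{key:hyp}. By
Lemma~\ref{lem:key} and dilation, the last integral is at most
\[
M\int_{|\theta|\le1/r}m\{t\in B-B:\|\theta\cdot X_t\|\le M\}\,d\theta
\le M^{d+1}\int_{B-B}v_r(t)\,dt .\qedhere
\]
\end{proof}

It remains to assemble the proof of Theorem~\ref{thm:rough}. In case (a), the
series $\sum_t\PP(|X_t|\le r)$ converges for every $r$, and the Borel--Cantelli
lemma gives transience. In case (b), we use the second moment method, as in
\cite{kochen:stone:1964}. Let $L_n:=\#\{t\in B_n:|X_t|\le1\}$. By
\eqref{rough:inf}, Proposition~\ref{prop:moments} applies with $r=1$ and with
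the same $K$ for every $n$. Together with \eqref{doubling} and
\eqref{ball:lower}, it gives
\[
\E L_n^2\le C\Big(\sum_{t\in B_{2n}}v_1(t)\Big)^2\le C(\E L_n)^2 .
\]
By the Paley--Zygmund inequality, $\PP(L_n\ge\E L_n/2)\ge c$ for all $n$. Since
$\E L_n\to\infty$, the unit ball is visited infinitely often with probability at
least $c$. By Lemma~\ref{lem:dichotomy}, $\bX$ is recurrent with probability at
least $c$, and hence with probability one in the ergodic case.\qed

\section{The monotone case}\label{sec:monotone}

Suppose now that the coordinates of $\{X_t\}_{t\in\Z^N}$ are iid copies of a
real $\SaS$ field $\{b_t\}$ that is not identically zero, and put
$\sigma(t):=\|b_t\|$. We say that $\sigma$ is \emph{almost increasing} if there
is $A\ge1$ such that $\sigma(s)\le A\sigma(t)$ whenever
$|s|_\infty\le|t|_\infty$. This is the case, for example, for every Gaussian walk
with nonnegatively correlated steps. Such a field can be almost linear over
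arbitrarily long ranges of scales. The next result shows that this is harmless
when $d>N$.

\begin{theorem}\label{thm:monotone}
Let $1<\alpha\le2$ and $d>N$, and let $\sigma$ be almost increasing. If
$\sum_{t\ne0}\sigma(t)^{-d}<\infty$, then $\bX$ is almost surely transient.
Otherwise it is recurrent with positive probability, and almost surely if its
increments are ergodic.
\end{theorem}

\begin{proof}[\textbf{Proof}]
Some unit vector $e\in\Z^N$ has $\sigma(e)>0$, so $\inf_{t\ne0}\sigma(t)>0$. Put
$p_0:=1$, $p_t:=\sigma(t)^{-d}$ for $t\ne0$, and $E_t:=\{X_t\in[-1,1]^d\}$. Then
$\PP(E_t)\asymp p_t$, and the first statement follows as before. Assume that
$\sum_tp_t=\infty$. Recall that $(\cL,\|\cdot\|)$ is now isometric to a subspace
of an $L^\alpha$ space \citep{samorodnitsky:taqqu:1994}, and is therefore a
uniformly convex normed space \citep{clarkson:1936}.

Since $d>N$, we can fix an integer $J\ge2$ with $(2J)^N(2A/J)^d\le1/2$. Define
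\[
\Lambda:=\{t\ne0:\|b_{2t}-2b_t\|\ge\sigma(t)/J\},\qquad
g(n):=\sum_{t\in B_n}p_t,\qquad g_\Lambda(n):=\sum_{t\in\Lambda\cap B_n}p_t .
\]
We first show that $\Lambda$ carries a fixed fraction of the series. If $t\ne0$
is not in $\Lambda$, then
\[
\|b_{Jt}-Jb_t\|\le\sum_{j<J}\|(U_t^j-I)b_t\|
\le\frac{J^2}2\|b_{2t}-2b_t\|\le\frac J2\sigma(t),
\]
so that $\sigma(Jt)\ge J\sigma(t)/2$. Assign to each $u\in B_n$ the point
$t\in B_n$ obtained by rounding the coordinates of $u/J$ towards zero. Each $t$
arises from at most $(2J)^N$ points $u$, and $|u|_\infty\ge|Jt|_\infty$. Hence
$p_u\le A^dp_t$ if $t\in\Lambda$, and $p_u\le(2A/J)^dp_t$ if $t\ne0$ is not in
$\Lambda$. Summing over $u$ gives $g(n)\le C+Cg_\Lambda(n)+g(n)/2$. Thus
\begin{equation}\label{fraction}
g_\Lambda(n)\ge c\,g(n)\qquad\mbox{for all large }n .
\end{equation}

Next, we claim that
\begin{equation}\label{twopoint}
\dist(b_s,\R b_t)\ge c\min\{\sigma(s),\sigma(s-t)\},
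\qquad t\in\Lambda,\ s\in\Z^N .
\end{equation}
Consider the convex function
$\phi(\lambda):=\|(1-\lambda)b_t+\lambda U_tb_t\|/\sigma(t)$. We have
$\phi(0)=\phi(1)=1$. By uniform convexity, $\phi(1/2)\le1-\kappa$ for some
$\kappa=\kappa(J,\alpha)>0$. Convexity then gives
$|\phi(\lambda)-1|\ge2\kappa\min\{|\lambda|,|1-\lambda|\}$ for all
$\lambda\in\R$. Put $w:=b_s-\lambda b_t$. By \eqref{cocycle},
\[
U_sb_t=(1-\lambda)b_t+\lambda U_tb_t+(U_t-I)w ,
\]
and the left side has norm $\sigma(t)$. It follows that
$\|w\|\ge\kappa\,\sigma(t)\min\{|\lambda|,|1-\lambda|\}$. Therefore
\[
\min\{\|b_s\|,\|b_s-b_t\|\}\le\|w\|+\sigma(t)\min\{|\lambda|,|1-\lambda|\}
\le(1+1/\kappa)\|w\|,
\]
which proves \eqref{twopoint}.

Apply \eqref{ball:upper} to a single coordinate. If $|\theta_1|\le1$ and
$\|\theta_1b_s+\theta_2b_t\|\le1$, then
$|\theta_1|\le\min\{1,1/\dist(b_s,\R b_t)\}$. For given $\theta_1$, the variable
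$\theta_2$ lies in an interval of length $2/\sigma(t)$. By \eqref{twopoint} and
independence of the coordinates, we obtain
\[
\PP(E_s\cap E_t)\le Cp_t(p_s+p_{s-t}),\qquad t\in\Lambda,\ s\in\Z^N .
\]
Let $L_n:=\sum_{t\in\Lambda\cap B_n}\1_{E_t}$. By \eqref{doubling} and
\eqref{fraction}, $\E L_n^2\le Cg(n)g(2n)\le C(\E L_n)^2$ for large $n$, and
$\E L_n\to\infty$. We conclude as in the proof of Theorem~\ref{thm:rough}.
\end{proof}

\section{Existence of local times}\label{sec:local}

We now turn to fields indexed by $\R^N$. The occupation measure of a cube $B$ is
$\mu_B(\cdot):=m\{t\in B:X_t\in\cdot\}$. If it is absolutely continuous, its
density is called the \emph{local time} on $B$. For symmetric infinitely
divisible fields with stationary increments, the sufficient condition of
\cite{berman:1969} takes the form
\begin{equation}\label{berman}
\int_{B_1}\int_{\R^d}\E e^{i\theta\cdot X_t}\,d\theta\,dt<\infty .
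\end{equation}
For a Gaussian field it reads $\int_{B_1}\det(\mathrm{Cov}X_t)^{-1/2}dt<\infty$.
For a field with iid $\SaS$ coordinates of scale $\sigma(t)$, it reads
$\int_{B_1}\sigma(t)^{-d}dt<\infty$.

\begin{theorem}\label{thm:local}
Let $\{X_t\}_{t\in\R^N}$ be a measurable $\R^d$-valued symmetric infinitely
divisible field with stationary increments that satisfies \eqref{scaling} and is
rough at zero. Then the following statements are equivalent.
\begin{itemize}
\item[(a)] Almost surely, $\bX$ has a local time on $B_1$.
\item[(b)] Condition \eqref{berman} holds.
\item[(c)] On each cube, $\bX$ almost surely has a square integrable local time,
which admits a version $\ell(x)$ with $\sup_x\E\,\ell(x)^k<\infty$ for every
$k\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}[\textbf{Proof}]
As $r\downarrow0$, $v_r(t)$ increases to
$v_0(t):=\Leb\{\theta:\|\theta\cdot X_t\|\le1\}\in(0,\infty]$. By
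\eqref{psi:norm} and dilation,
$\int\E e^{i\theta\cdot X_t}d\theta\asymp v_0(t)$. Let $K$ and $\delta$ be as in
\eqref{rough:zero}. In view of \eqref{doubling}, statement (b) is equivalent to
\begin{equation}\label{berman2}
\int_{B_\delta}v_0(t)\,dt<\infty .
\end{equation}
Note also that \eqref{prop:hyp} holds for every $r>0$ and every cube $B$ of side
at most $2\delta$.

Assume (b). By subdivision, it is enough to prove (c) for a cube $B$ of side at
most $2\delta$. Following Berman, we compute
\[
\E\int_{\R^d}|\widehat{\mu_B}(\theta)|^2d\theta
=\int_B\int_B\int_{\R^d}\E e^{i\theta\cdot X_{t-s}}\,d\theta\,ds\,dt<\infty .
\]
So $\mu_B$ almost surely has a square integrable density. By the Lebesgue
differentiation theorem,
\[
\ell(x):=\liminf_{n\to\infty}
\frac{\mu_B\{y:|y-x|\le1/n\}}{\Leb\{y:|y|\le1/n\}}
\]
is a version of this density. Fatou's lemma and Proposition~\ref{prop:moments}
give $\E\,\ell(x)^k\le C(\int_{B_{2\delta}}v_0(t)\,dt)^k<\infty$ for all $x$.
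This proves (c), which clearly implies (a).

Finally, assume (a). Almost surely, the function
$x\mapsto\sup_nn^d\mu_{B_1}\{y:|y-x|\le1/n\}$ is finite Lebesgue almost
everywhere. It is then finite $\mu_{B_1}$-almost everywhere, that is, at $x=X_s$
for almost all $s\in B_1$. By Fubini's theorem, there is a fixed $s\in B_{1/2}$
for which it is almost surely finite at $X_s$. Since $s+B_\delta\subseteq B_1$,
stationarity of the increments shows that
\[
L_n:=n^d\,m\{t\in B_\delta:|X_t|\le1/n\},\qquad n\ge1,
\]
is almost surely bounded. On the other hand, Proposition~\ref{prop:moments},
\eqref{doubling} and \eqref{ball:lower} give $\E L_n^2\le C(\E L_n)^2$, so that
$\PP(L_n\ge\E L_n/2)\ge c$ for all $n$. Hence $\E L_n$ is bounded. As
$\E L_n\ge c\int_{B_\delta}v_{1/n}(t)\,dt$, monotone convergence gives
\eqref{berman2}.
\end{proof}

\section{Failure of the criterion for mixing steps}\label{sec:counter}

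The walk $X_n=nZ$, with $Z$ a real $\SaS$ variable, is transient although
\eqref{CF} holds. Its steps are not ergodic, however. In this section, we show
that roughness cannot be replaced by ergodicity, or even by mixing. Thus strong
mixing in Corollary~\ref{cor:mixing} cannot be weakened to mixing in the sense
of ergodic theory, not even for Gaussian steps.

\begin{theorem}\label{thm:counter}
For every $0<\alpha\le2$ there is a walk $\{X_n\}_{n\in\Z}$ in $\R^2$ with
stationary $\SaS$ steps such that
\begin{itemize}
\item[(a)] the steps are a factor of an iid sequence, and hence mixing;
\item[(b)] $\sum_n\PP(|X_n|\le1)=\infty$;
\item[(c)] $|X_n|\to\infty$ almost surely as $|n|\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{scaling} cannot be dropped from Theorem~\ref{thm:rough} either.
Let $X_n=\sqrt\Gamma\,S_n$, where $\{S_n\}$ is a walk with iid standard Gaussian
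steps in $\R^3$ and $\Gamma$ is an independent standard exponential variable.
This walk is symmetric infinitely divisible and transient. It is rough because
$X_{2n}-2X_n$ has the law of $\sqrt2X_n$. However,
\[
\sum_n\PP(|X_n|\le1)\ge c\,\E\,\#\{n\ge0:n\Gamma\le1\}
\ge c\,\E\,\Gamma^{-1}=\infty .
\]
\end{remark}

\subsection{Proof of Theorem~\ref{thm:counter}}

The first coordinate of our walk will be almost linear on long blocks of time.
The series in (b) will diverge only because of the rare event that its slope on
a block is very small. To show that the remaining visits are few, we need the
following inequality, which is in the spirit of \cite{sidak:1967}.

\begin{lemma}\label{lem:sidak}
If $(Y,R)$ is an $\SaS$ vector and $r>0$, then
\[
\PP(|Y|\le1,\ |R|>r)\le C\,\|Y\|^{-1}(\|R\|/r)^\alpha,
\]
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
By convexity of the exponential function and \eqref{psi},
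\[
\E[\cos(uY)\cos(sR)]=\tfrac12\big(e^{-\psi(uY+sR)}+e^{-\psi(uY-sR)}\big)
\ge e^{-\psi(uY)-\psi(sR)} .
\]
Hence $\E[\cos(uY)(1-\cos sR)]\le\|sR\|^\alpha e^{-\|uY\|^\alpha}$. Integrating
in $u$ against the standard normal density, we get
$\E[e^{-Y^2/2}(1-\cos sR)]\le C\|sR\|^\alpha/\|Y\|$. It remains to average over
$s\in[0,2/r]$, since the average of $1-\cos sR$ is at least $1/2$ when $|R|>r$.
\end{proof}

We now construct the walk. Let $T_0:=1$ and $T_k:=2^{64^k}T_{k-1}$ for $k\ge1$.
Let $Z_{k,j}$, $k\ge1$, $j\in\Z$, be iid $\SaS$ variables of scale $1$. With
$h_k(j):=(T_k-|j|)_+$, define
\[
V^{(k)}_n:=T_k^{-1/\alpha}\sum_{j\in\Z}\big(h_k(j+n)-h_k(j)\big)Z_{k,j},
\qquad n\in\Z .
\]
Each $V^{(k)}$ has stationary increments, and for $n\ge1$,
\begin{equation}\label{V}
\|V_n^{(k)}\|\asymp\min(n,T_k),\qquad
\|V^{(k)}_n-nV^{(k)}_1\|^\alpha\le Cn^{\alpha+1}/T_k ,
\end{equation}
with constants depending only on $\alpha$. Indeed, at most $4T_k$ of the
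differences $h_k(j+n)-h_k(j)$ are nonzero. All have modulus at most
$\min(n,T_k)$, and those with $0\le j\le T_k/2$ have modulus at least half of
this. Furthermore, $h_k(j+n)-h_k(j)-n(h_k(j+1)-h_k(j))$ has modulus at most
$2n$, and it vanishes unless one of the three corners of $h_k$ lies in
$(j,j+n)$.

Let $\{\widetilde V^{(k)}\}$ be an independent copy of $\{V^{(k)}\}$, and put
\[
X_n:=(Y_n,W_n),\qquad Y_n:=\sum_{k\ge1}2^{-k}V_n^{(k)},\qquad
W_n:=\sum_{k\ge1}\frac{64^k}{T_k}\widetilde V_n^{(k)} .
\]
Both series converge almost surely by \eqref{V}, and (a) holds by construction.

Let $I_k:=\{n:T_{k-1}\le n<T_k\}$ for $k\ge2$. Recall that $\|\cdot\|^\alpha$ is
additive over independent summands, and note that $T_j/T_{j-1}\ge128$ for all
$j$. So \eqref{V} gives
\[
c\,2^{-k}n\le\|Y_n\|\le Cn,\qquad\|W_n\|\asymp64^k,\qquad n\in I_k .
\]
It follows that
\[
\sum_{n\in I_k}\PP(|X_n|\le1)\ge c\,64^{-k}\sum_{n\in I_k}\frac1n\ge c\log2
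\]
for every $k\ge2$, which proves (b).

For (c), define the slope on the $k$-th block by
$A_k:=\sum_{j\ge k}2^{-j}V_1^{(j)}$. Since $\|A_k\|\ge c2^{-k}$, we have
$\PP(|A_k|\le4^{-k})\le C2^{-k}$. For $n\in I_k$, put $R_n:=Y_n-nA_k$. We apply
the first estimate of \eqref{V} to the terms with $j<k$ and the second one to
those with $j\ge k$. This gives
\[
\|R_n\|^\alpha\le C\big(T_{k-1}^\alpha+n^{\alpha+1}/T_k\big).
\]
Also $4^{-k}n\ge2$ for $n\in I_k$. So $|A_k|>4^{-k}$ and $|Y_n|\le1$ together
imply $|R_n|>4^{-k}n/2$. Using Lemma~\ref{lem:sidak}, the independence of the
two coordinates and $4^{k\alpha}\le16^k$, we obtain
\begin{align*}
\PP\Big(\min_{n\in I_k}|X_n|\le1\Big)
&\le\PP(|A_k|\le4^{-k})
 +\sum_{n\in I_k}\PP(|W_n|\le1)\,\PP\big(|Y_n|\le1,\ |R_n|>4^{-k}n/2\big)\\
&\le C2^{-k}+C\,\frac{2^k\,16^k}{64^k}
 \sum_{n\in I_k}\frac1n\Big(\frac{T_{k-1}^\alpha}{n^\alpha}+\frac n{T_k}\Big)
\le C2^{-k}.
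\end{align*}
By the Borel--Cantelli lemma, almost surely $|X_n|>1$ for all large positive
$n$. The functions $h_k$ are even, so $\{X_{-n}\}$ has the same law as
$\{X_n\}$, and the same conclusion holds for large negative $n$. Now (c) follows
from Lemma~\ref{lem:dichotomy}.\qed

\end{document}
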